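\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Ex}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\Zk}{\mathcal Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[products of random block matrices]
{Explicit invariant measures and Lyapunov spectra for products of random block matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

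\begin{abstract}
Marklof, Tourigny and Wo{\l}owski found the invariant measure and the Lyapunov exponent of a
product of $2\times2$ matrices with one entry gamma-distributed along a complex ray. We solve
the corresponding problem for $2d\times2d$ matrices, with a Wishart block in place of that entry.
The block may be real or complex, with any covariance and any shape parameter, and the ray may
be any ray in the closed right half-plane. We obtain the density of the associated matrix
continued fraction, the invariant measures on planes of each dimension and on complete flags, and
all the Lyapunov exponents. For complex blocks with scalar covariance, the exponents are logarithmic
derivatives of the minors of one matrix of Bessel functions. The imaginary ray gives the exact
localisation length, at one energy, of a discrete Schr\"odinger operator with $d$ channels.
\end{abstract}

\maketitle

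\section{introduction}

Let $\mathcal A_1,\mathcal A_2,\ldots$ be independent invertible random matrices with a common
distribution $\mu$, and put $\mathcal M_n=\mathcal A_1\cdots\mathcal A_n$. The
\emph{Lyapunov exponents} $\lambda_1\ge\lambda_2\ge\cdots$ of the product are defined by
$$
\lambda_1+\cdots+\lambda_k=\lim_{n\to\infty}\frac1n\,\Ex\ln\|\wedge^k\mathcal M_n\| .
$$
In Furstenberg's theory this sum is computed from a $\mu$-invariant measure on a manifold of
$k$-planes, and these measures are the marginals of one invariant measure on flags \cite{BL,BQ}.
Beyond order two, most solved examples are isotropic, so that the invariant measures are uniform
\cite{Ne,Fo}. The transfer matrices of a wave equation do not have that symmetry. The following
three examples are the solved cases nearest to our subject.

\begin{example}[The positive axis]
Letac and Seshadri \cite{LS} proved that a continued fraction with independent gamma elements has a
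generalised inverse Gaussian distribution. Bernadac \cite{Be} extended this to Wishart elements.
The continued fraction is then a $d\times d$ matrix, and its law is the invariant measure on
$d$-planes for a product of $2d\times2d$ matrices. It determines the sum $\lambda_1+\cdots+\lambda_d$.
\end{example}

\begin{example}[A complex ray]\label{exMTW}
Marklof, Tourigny and Wo{\l}owski \cite{MTW} multiplied the scalar gamma elements, of shape $p$ and scale
$s$, by $\e^{\ii\alpha}$. They found the density of the continued fraction for
$0<|\alpha|<\pi/2$ and for $|\alpha|=\pi/2$, and deduced that
$\lambda_1=\partial_p\ln|K_p(2\e^{\ii\alpha}/s)|$.
\end{example}

\begin{example}[Wires with white-noise disorder]\label{exWire}
Grabsch and Texier \cite{GT} showed that the Riccati matrix of a multichannel Dirac equation with
random mass has a matrix generalised inverse Gaussian law at imaginary energy. For the Schr\"odinger
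equation with an isotropic, complex Hermitian white-noise potential, Fyodorov and Le Doussal
\cite{FL} found the stationary Riccati law and the sum of the exponents. Grabsch \cite{Gr} then
solved the Fokker--Planck equation for $k$-planes in that model, by means of an integral over an
auxiliary positive matrix. He expressed each exponent through a ratio of normalisation constants, and
the smallest positive one through the integrated density of states. The stationary law of the
whole flag is not found in \cite{Gr}, and anisotropic disorder and the real symmetry class are left open there.
\end{example}

We carry Example \ref{exMTW} to every dimension. Theorems \ref{thmPlanes}, \ref{thmLyap} and
\ref{thmBessel}(c) below have the same form as the formulae of \cite{Gr}. They concern a discrete
product instead of a diffusion, and they allow complex spectral parameters, real blocks and
arbitrary covariance. Theorem \ref{thmFlags} gives the law of the whole flag.

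\subsection{Main results}

Let $\F$ be $\R$ or $\C$ and $\beta=\dim_\R\F$. Write $H_k$ for the space of Hermitian $k\times k$
matrices over $\F$ and $\Omega_k$ for its cone of positive definite elements. Put
$$
\kappa_k=1+\beta(k-1)/2,\qquad \kappa=\kappa_d .
$$
Fix $\Sigma\in\Omega_d$ and write $\av{X}=\tr(\Sigma^{-1}X)$. The \emph{Wishart distribution}
$\gamma_{p,\Sigma}$ on $\overline\Omega_d$ has the Laplace transform
$\Ex\,\e^{-\tr\theta A}=\det(I+\Sigma\theta)^{-p}$. For $p>0$, it exists precisely when
\begin{equation}\label{shape}
p\in\{\beta/2,\,\beta,\ldots,\beta(d-1)/2\}\cup(\beta(d-1)/2,\infty).
\end{equation}
The discrete values give singular matrices; they are included in all our results.
Let $A_1,A_2,\ldots$ be independent with this law, and set
\begin{equation}\label{model}
\mathcal A_n=\begin{pmatrix}0&I\\ I&\omega A_n\end{pmatrix},\qquad \omega=\e^{\ii\alpha},\quad|\alpha|\le\pi/2 .
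\end{equation}
The associated continued fraction is
$$
Z=\bigl(\omega A_1+(\omega A_2+(\omega A_3+\cdots)^{-1})^{-1}\bigr)^{-1}.
$$
Its convergents, regarded as $d$-planes, converge in probability (Proposition \ref{propUnique}).
We shall need the Bessel function of matrix argument
$$
\mathcal K_p(z)=\int_{\Omega_d}(\det x)^{p-\kappa}\,\e^{-z\av{x+x^{-1}}}\,\dd x,\qquad\Real z>0,
$$
which equals $2K_p(2z/s)$ when $d=1$ and $\Sigma=s$.

\begin{theorem}\label{thmCF}
Let $0<|\alpha|<\pi/2$ and write $Z=\omega U+\bar\omega V$ with $U,V\in H_d$. Then $(U,V)$ takes
values in $\Omega_d\times\Omega_d$, where it has the density
$$
\frac1{|\mathcal K_p(\omega)|^2}\,\frac{(\det V)^{p-\kappa}}{(\det U)^{p+\kappa}}
\exp\bigl\{-\av{ZU^{-1}Z^*+V^{-1}}\bigr\}.
$$
\end{theorem}

For $d=1$ this is Theorem 1 of \cite{MTW}, since $|Z|\sin(\alpha+\arg Z)=U\sin2\alpha$ and
$|Z|\sin(\alpha-\arg Z)=V\sin2\alpha$.

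To treat planes of other dimensions, and the endpoints $\alpha=\pm\pi/2$, we conjugate
(\ref{model}) by $\diag(\omega I,I)$. The result is $\omega\B_t(A_n)$, where
$$
\B_t(A)=\begin{pmatrix}0&I\\ tI&A\end{pmatrix},\qquad t=\e^{-2\ii\alpha}.
$$
In Theorems \ref{thmPlanes}--\ref{thmLyap}, $\mu$ is the law of $\B_t(A_1)$ and $t$ is any nonzero complex number.

Let $\K=\F(t)$ and $r=\dim_\F\K$. Thus $r=2$ if $\F=\R$ and $t\notin\R$, and $r=1$ otherwise.
A $k$-plane $L\subset\K^{2d}$ is spanned by the columns of a \emph{frame} $F=\binom\psi\phi$ with
$d\times k$ blocks. If $\F=\R$, we call $L$ \emph{admissible} when $\psi^T\phi$ is symmetric.
If $\F=\C$ and $t\in\R$, we require $\psi^*\phi$ to be Hermitian. In the remaining case, called the
\emph{linear case}, every plane is admissible. The admissible $k$-planes form a compact
homogeneous space $\mathcal G_k$ preserved by $\B_t(A)$. We write $\dd L$ for its uniform
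probability measure.

If $r=1$, put $\Psi=\psi$, $\Phi=\phi$ and $T=tI_k$. If $r=2$, put
$$
\Psi=(\Real\psi,\Imag\psi),\quad\Phi=(\Real\phi,\Imag\phi),\quad
T=\begin{pmatrix}\Real t\;I_k&\Imag t\;I_k\\-\Imag t\;I_k&\Real t\;I_k\end{pmatrix}.
$$
In both cases $\Psi T$ corresponds to $t\psi$. Let $\mathcal S(F)$ be the affine space of the pairs
$P,Q\in H_{rk}$ such that
\begin{equation}\label{constraint}
\Psi^*\Phi=Q+PT .
\end{equation}
It carries a Lebesgue measure $\dd\mathcal S$; in the linear case it is a single point, of mass one.
For $\xi=(F,P,Q)$, define
\begin{equation}\label{weight}
w_p(\xi)=\frac{(\det Q)^{p-\kappa}}{(\det P)^{p+\kappa}}
\exp\bigl\{-\av{\Phi Q^{-1}\Phi^*+\Psi P^{-1}\Psi^*}\bigr\}
\end{equation}
if $P$ and $Q$ are positive definite, and $w_p(\xi)=0$ otherwise.

\begin{theorem}\label{thmPlanes}
Let $1\le k\le d$. With $F$ any orthonormal frame of $L$, put
$$
\rho_k(L)=\int_{\mathcal S(F)}w_p\,\dd\mathcal S,\qquad\Zk_k(p)=\int_{\mathcal G_k}\rho_k(L)\,\dd L .
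$$
Then $\rho_k$ is bounded, $\Zk_k>0$, and $\nu_k(\dd L)=\Zk_k^{-1}\rho_k(L)\,\dd L$ is the unique
$\mu$-invariant probability measure on $\mathcal G_k$.
\end{theorem}

The case $d=1$, $t=-1$ is the one treated in Theorem 2 of \cite{MTW}.

Denote by $\bar\nu_k$ the probability measure $\Zk_k^{-1}w_p\,\dd\mathcal S\,\dd L$ on triples $\xi$, and set
\begin{equation}\label{Theta}
\begin{gathered}
\Theta_\xi(z)=\begin{pmatrix}I&0\\ \Phi Q^{-1}\Phi^*&I\end{pmatrix}
+\binom\Psi\Phi(z-T)^{-1}N_\xi,\\
N_\xi=\bigl(TQ^{-1}\Phi^*,\;P^{-1}\Psi^*\bigr).
\end{gathered}
\end{equation}
For $k\le d$, let $R_k$ be the residue of $\Theta_\xi$ at $z=t$, where $\xi$ has the law
$\bar\nu_k$; when $r=1$ this is simply $FN_\xi$. In the linear case and for $d<k<2d$, let
$R_k=\Theta_\xi(t)$, where $\xi$ has the law $\bar\nu_{2d-k}$ belonging to the parameter $\bar t$.
A complete flag is a chain $L_1\subset\cdots\subset L_\ell$ with $L_k\in\mathcal G_k$, where
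$\ell=2d-1$ in the linear case and $\ell=d$ otherwise.

\begin{theorem}\label{thmFlags}
Take $R_1,\ldots,R_\ell$ to be independent, and let $L_k$ be the range of $R_\ell R_{\ell-1}\cdots R_k$.
Then $(L_1,\ldots,L_\ell)$ is almost surely a complete flag, and its law is the unique $\mu$-invariant
probability measure on complete flags.
\end{theorem}

The normalisation constants are smooth functions of $p\in\R$, and they yield the whole Lyapunov
spectrum. We put $\Zk_0=1$.

\begin{theorem}\label{thmLyap}
For $1\le k\le d$,
$$
\lambda_k=\frac1{2r}\,\frac{\partial}{\partial p}\ln\frac{\Zk_k(p)}{\Zk_{k-1}(p)},\qquad
\lambda_{2d+1-k}=\ln|t|-\lambda_k .
$$
\end{theorem}

These expressions can be evaluated further. In the next statement, $|\mathcal K_p(\pm\ii)|$ denotes the limit of
$|\mathcal K_p(\e^{\ii\alpha})|$ as $|\alpha|\to\pi/2$, which is finite and positive.

\begin{theorem}\label{thmBessel}
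The exponents of the product of the matrices \eqref{model} satisfy the following.
\begin{enumerate}
\item[(a)] For all $\F$, $\Sigma$ and $\alpha$, we have
$\lambda_1+\cdots+\lambda_d=\partial_p\ln|\mathcal K_p(\omega)|$.
\item[(b)] Let $\F=\C$ and $\Sigma=sI$. Let $D_k$ be the leading $k\times k$ minor of the matrix
$$
M_{ab}=\sum_{j=0}^{d-1}\binom{d-1}j\omega^{2j-d+1}
K_{p+a-j}\Bigl(\frac{2\omega}s\Bigr)K_{p-b+d-1-j}\Bigl(\frac{2\bar\omega}s\Bigr),
$$
where $0\le a,b<d$, and let $D_0=1$. Then, for all $\alpha$ and $1\le k\le d$,
$$
\lambda_k=\tfrac12\,\partial_p\ln|D_k/D_{k-1}| .
$$
\item[(c)] For all $\F$ and $\Sigma$, and $|\alpha|=\pi/2$,
$$
\lambda_d=-\frac12\,\frac\partial{\partial p}\ln\left(\frac{\partial}{\partial\alpha}
\ln|\mathcal K_p(\e^{\ii\alpha})|\,\Big|_{\alpha=\pi/2-}\right).
$$
\end{enumerate}
\end{theorem}

\subsection{Random Schr\"odinger operators}

The matrices $\B_{-1}(A_n)$ are the transfer matrices of the equation
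$$
-(y_{n+1}-2y_n+y_{n-1})+A_ny_n=2y_n,\qquad y_n\in\F^d,
$$
which describes $d$ channels coupled by a Wishart potential, at energy $2$. Its localisation length is
$1/\lambda_d$. Theorem \ref{thmBessel}(c) gives that length for every $d$, every strength of the
disorder and every covariance, in both symmetry classes. For two complex channels with $\Sigma=sI$,
part (b) and the recurrences for $K_p$ give
\begin{align*}
\lambda_1&=\tfrac12\,\partial_p\ln\Bigl(-\frac{\dd}{\dd z}\bigl[J_p^2(z)+Y_p^2(z)\bigr]\Bigr),\\
\lambda_1+\lambda_2&=\partial_p\ln\bigl|K_p^2(\ii z)-K_{p-1}(\ii z)K_{p+1}(\ii z)\bigr|,\qquad z=2/s .
\end{align*}
As in \cite{MTW}, the method reaches only this one energy. We do not study the limit $d\to\infty$.

\subsection{Random Stieltjes functions}

Let $X(t)=A_1+t(A_2+t(A_3+\cdots)^{-1})^{-1}$. For $d=1$, its reciprocal is the random Stieltjes
function of \cite{MTW}, where its law at a single point is found. Our construction gives the joint
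law at any number of points.

\begin{proposition}\label{propJoint}
Let $\F=\C$ and let $t_1,\ldots,t_m$ be distinct points of the upper half-plane. Let
$\xi_1,\ldots,\xi_m$ be independent, where $\xi_j$ has the law $\bar\nu_d$ belonging to $t_j$ and has
the frame $F_j$. Then the planes spanned by $\binom I{X(t_j)}$, $1\le j\le m$, have the same joint law
as those spanned by
$$
\Theta_{\xi_1}(t_j)\cdots\Theta_{\xi_{j-1}}(t_j)\,F_j,\qquad1\le j\le m .
$$
\end{proposition}

The proofs rest on one identity for the Wishart distribution, established in \S\ref{prelim}.
Theorem \ref{thmCF} follows from it in \S\ref{secCF}, and Theorem \ref{thmPlanes} in \S\ref{secPlanes}.
Flags are the subject of \S\ref{secFlags}, and the exponents that of \S\ref{secLyap}. An estimate and
the evaluation of some integrals are deferred to the appendices. The letter $C$ denotes nonzero constants
whose value may change.

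\section{Preliminaries}\label{prelim}

Let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Then
\begin{equation}\label{symplectic}
\B_{\bar t}(A)^*J\,\B_t(A)=\B_t(\bar A)^TJ\,\B_t(A)=-tJ .
\end{equation}
For real $t$, let $G$ be $\mathrm{Sp}(2d,\R)$ if $\F=\R$ and $\mathrm{SU}(d,d)$ if $\F=\C$, both defined by
the form $J$. For non-real $t$, let $G$ be the complexification, $\mathrm{Sp}(2d,\C)$ or
$\mathrm{SL}(2d,\C)$. The spaces $\mathcal G_k$ and the space of complete flags are flag varieties of $G$.
The group $G\cap\mathrm U(2d)$ acts transitively on them, and $\dd L$ is the measure that it preserves.

We use the following result of Guivarc'h and Raugi \cite{GR} and Goldsheid and Margulis \cite{GM};
see also \cite[Chapter 10]{BQ} and \cite[Part A, Chapter III]{BL}. Let $g_1,g_2,\ldots$ be independent and
identically distributed in a connected semisimple real linear group, and suppose that the support of their
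law generates a Zariski dense subgroup. Then each flag variety carries a unique invariant probability measure.
Moreover, for each point $x$ of the variety, $g_1\cdots g_nx$ converges in probability to a random point that
has this law and does not depend on $x$.

\begin{proposition}\label{propUnique}
There is exactly one $\mu$-invariant probability measure on $\mathcal G_k$, and exactly one on complete flags.
For $L\in\mathcal G_k$, the planes $\B_t(A_1)\cdots\B_t(A_n)L$ converge in probability to a limit that has
this law and does not depend on $L$.
\end{proposition}

\begin{proof}
It suffices to apply the quoted result to the two-step products
$$
t^{-1}\B_t(A_1)\B_t(A_2)=\begin{pmatrix}I&0\\A_1&I\end{pmatrix}\begin{pmatrix}I&A_2/t\\0&I\end{pmatrix}\in G .
$$
The support of $\gamma_{p,\Sigma}$ contains $0$ and all positive semidefinite matrices of rank one.
Hence the group generated contains the lower shears by $H$ and the upper shears by $H/t$, for all $H\in H_d$.
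For real $t$, these generate $G$. For non-real $t$, double commutators in the Lie algebra also produce the
lower shears by $H/t$ and the upper shears by $H/t^2$. We then have the shears by the whole complexification
of $H_d$, and these again generate $G$.
\end{proof}

Next, recall from \cite[Chapter VII]{FK} the Riesz distributions $\mathcal R_p$ on $H_d$. They have the Laplace
transforms $(\det\theta)^{-p}$ and depend holomorphically on $p\in\C$. For $p>\kappa-1$, $\mathcal R_p$ is a multiple of
$(\det A)^{p-\kappa}\dd A$ on $\Omega_d$. For $p$ as in (\ref{shape}), it is a positive measure, and
$$
\gamma_{p,\Sigma}(\dd A)=(\det\Sigma)^{-p}\e^{-\av A}\,\mathcal R_p(\dd A).
$$
We also recall that the map $X\mapsto gXg^*$ on $H_k$ has the jacobian $|\det g|^{2\kappa_k}$.

For $q\in\R$, $\Phi\in\F^{d\times l}$ and $Q\in H_l$, put
$$
g_q(\Phi,Q)=(\det Q)^{q-\kappa}\,\e^{-\av{\Phi Q^{-1}\Phi^*}}\,\mathbf 1_{Q>0},
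$$
so that $w_p=g_p(\Phi,Q)\,g_{-p}(\Psi,P)$. The next lemma places no restriction on $l$ or on the rank of
$\Psi$. For $l=d$ and $\Psi=I$, it is a form of the Matsumoto--Yor property \cite{MY}, whose matrix version is due
to Letac and Weso{\l}owski \cite{LW}; see \cite{LPW} for recent developments.

\begin{lemma}\label{lemKey}
Let $\Psi,\Phi\in\F^{d\times l}$ and $Q\in\Omega_l$, and suppose that $W=\Psi^*\Phi-Q$ is invertible.
Let $A$ have the law $\gamma_{p,\Sigma}$. Put $\Phi_A=\Phi-A\Psi$, $Q_A=Q-\Psi^*A\Psi$ and, when $Q_A>0$,
$$
\hat A=A+\Phi_AQ_A^{-1}\Phi_A^*-\Phi Q^{-1}\Phi^* .
$$
Then, for every Borel function $\varphi\ge0$,
$$
\Ex\bigl[\varphi(\hat A)\,g_{-p}(\Phi_A,Q_A)\bigr]=|\det W|^{-2p}\,g_p(\Phi,Q)\;\Ex\,\varphi(A).
$$
\end{lemma}

\begin{proof}
Replacing $(\Psi,\Phi,Q)$ by $(\Psi Q^{-1/2},\Phi Q^{-1/2},I)$ multiplies both sides by $(\det Q)^{p+\kappa}$,
so we may take $Q=I$. Set
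$$
S=\Psi\Psi^*,\qquad B=\Phi\Psi^*-I,\qquad Y=A(I-SA)^{-1}.
$$
Then $|\det B|=|\det W|$, $\det Q_A=\det(I-SA)$ and $Q_A^{-1}=I+\Psi^*Y\Psi$. Since
$\Phi_A\Psi^*=B+(I-AS)$ and $(I-AS)Y=A$, we have
\begin{align*}
\Phi_A\Phi_A^*&=\Phi\Phi^*-BA-AB^*-2A+ASA,\\
\Phi_A\Psi^*Y\Psi\Phi_A^*&=BYB^*+BA+AB^*+A-ASA .
\end{align*}
Adding these gives $\hat A=BYB^*$. The left-hand side of the identity is therefore
$$
(\det\Sigma)^{-p}\e^{-\av{\Phi\Phi^*}}\int_{Q_A>0}\varphi(BYB^*)\,\e^{-\av{BYB^*}}
\det(I-SA)^{-p-\kappa}\,\mathcal R_p(\dd A).
$$

The map $A\mapsto Y$ is a diffeomorphism from $\{A\in H_d:Q_A>0\}$ onto the neighbourhood
$\{Y:I+\Psi^*Y\Psi>0\}$ of $\overline\Omega_d$, and $A>0$ if and only if $Y>0$. Its differential is
$\dd Y=(I-AS)^{-1}\dd A\,(I-SA)^{-1}$, with jacobian $\det(I-SA)^{-2\kappa}$. Hence, for $p>\kappa-1$, it
carries $\det(I-SA)^{-p-\kappa}\mathcal R_p(\dd A)$ to $\mathcal R_p(\dd Y)$. When tested against a smooth function of compact
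support in that neighbourhood, both distributions are entire in $p$, so the statement holds for all $p$.
Finally, $Y\mapsto BYB^*$ carries $\mathcal R_p$ to $|\det B|^{-2p}\mathcal R_p$, as one sees from the Laplace transform.
\end{proof}

\section{The case $0<|\alpha|<\pi/2$}\label{secCF}

\begin{proof}[Proof of Theorem \ref{thmCF}]
For $U,V\in\Omega_d$ and $Z=\omega U+\bar\omega V$, we have
\begin{equation}\label{ZUZ}
ZU^{-1}Z^*=Z^*U^{-1}Z=U+VU^{-1}V+2\cos(2\alpha)V .
\end{equation}
Define on $\Omega_d\times\Omega_d$ the function
$$
f_q(U,V)=(\det U)^{q-\kappa}(\det V)^{-q-\kappa}\exp\{-\av{ZU^{-1}Z^*+V^{-1}}\},
$$
and extend it by zero. We show that the two steps $Z\mapsto Z+\omega A$ and $Z\mapsto Z^{-1}$ carry $f_{-p}$ to $f_p$ and
back again.

The first step replaces $U$ by $U+A$ and fixes $V$. By (\ref{ZUZ}),
$$
f_q(U,V)=g_q(U+V,U)\,(\det V)^{-q-\kappa}\,\e^{-\av{V^{-1}+(2\cos2\alpha-2)V}} .
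$$
Lemma \ref{lemKey}, with $\Psi=I$, $\Phi=U+V$ and $Q=U$, so that $W=V$, gives
$\Ex f_{-p}(U-A,V)=f_p(U,V)$.

For the second step, note that $Z+Z^*>0$, so that $Z$ is invertible. Writing
$Z^{-1}=Z^{-1}Z^*Z^{-*}$, we find that its components are
\begin{equation}\label{inversion}
\tilde U=Z^{-1}VZ^{-*},\qquad\tilde V=Z^{-1}UZ^{-*}.
\end{equation}
These lie in $\Omega_d$, by (\ref{ZUZ}) and its analogue with $U$ and $V$ exchanged. Inversion
interchanges $ZU^{-1}Z^*$ and $V^{-1}$, whence
$f_{-p}(\tilde U,\tilde V)=|\det Z|^{4\kappa}f_p(U,V)$. Its real jacobian on the complexification of $H_d$ is
$|\det Z|^{-4\kappa}$, so it carries $f_p$ to $f_{-p}$.

Thus $f_{-p}$ is invariant. Its integral is $|\mathcal K_p(\omega)|^2$, by (\ref{macdonald}) below, and
Proposition \ref{propUnique} identifies the normalised density with that of $Z$.
\end{proof}

\section{The invariant measure on $k$-planes}\label{secPlanes}

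We lift the action to the triples $\xi=(F,P,Q)$, show that $w_p$ is an invariant density there, and
then divide out the choice of frame.

\subsection{The space of triples}

Let us first solve (\ref{constraint}). If $t$ is real, solutions exist precisely when $F$ is admissible, and $P$ is
then arbitrary. In the linear case there is exactly one solution. If $r=2$, put $E=\binom{I}{\ii I}$, so that
$\psi=\Psi E$ and $TE=tE$. Then (\ref{constraint}) is equivalent to
$$
\psi^*\phi=E^*QE+tE^*PE,\qquad\psi^T\phi=E^TQE+tE^TPE .
$$
As $P$ runs over $H_{2k}$, the pair $(E^*PE,E^TPE)$ runs over all pairs formed of a complex Hermitian and a complex
symmetric matrix. So solutions again exist precisely when $F$ is admissible; $E^*PE$ is determined and $E^TPE$ is
arbitrary. We put $E=I$ when $r=1$.

Let $\mathcal X$ be the set of triples in which $F$ has rank $k$ and
$$
h:=\Psi^*\Phi-Q-PT\in\F^{rk\times rk}
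$$
vanishes. Modulo the range of $(P,Q)\mapsto Q+PT$, the map $h$ reduces to the admissibility condition $F^TJF=0$
or $F^*JF=0$, if there is one. That condition is a submersion onto the skew-symmetric or skew-Hermitian matrices wherever
$F$ has rank $k$. Hence $\mathcal X$ is a manifold, with the smooth positive measure
$$
\mathfrak m=\delta(h)\,\dd F\,\dd P\,\dd Q .
$$

A change of frame $g\in\mathrm{GL}(k,\K)$ multiplies $\Psi$ and $\Phi$ on the right by a matrix $\hat g$ over $\F$
that commutes with $T$, and $|\det\hat g|=|\det g|^r$. We let it act on $\mathcal X$ by
$\xi g=(Fg,\hat g^*P\hat g,\hat g^*Q\hat g)$. Since $h$ becomes $\hat g^*h\hat g$, the measure $\mathfrak m$ is multiplied by
$|\det\hat g|$ to the power
$$
2\beta d+4\kappa_{rk}-2\beta rk=4\kappa .
$$
The function $w_p$ is multiplied by $|\det\hat g|^{-4\kappa}$. So $w_p\mathfrak m$ is invariant under changes of frame.

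Integration over $\mathcal S(F)$ splits $\mathfrak m$ into $\dd\mathcal S$ and a measure on admissible frames that is
invariant under $G\cap\mathrm U(2d)$. Write $\xi=\xi_0g$, where $\xi_0$ has an orthonormal frame. It follows that
\begin{equation}\label{factor}
w_p\,\mathfrak m=C\,\bigl(w_p(\xi_0)\,\dd\mathcal S\,\dd L\bigr)\otimes\dd g ,
\end{equation}
where $\dd g$ is Haar measure and $C$ does not depend on $p$. We regard $\bar\nu_k$ as a measure on triples
modulo changes of frame. The function $\Theta_\xi$ is well defined on that quotient.

\begin{lemma}\label{lemBound}
Let $F$ be orthonormal and let $(P,Q)\in\mathcal S(F)$ be positive definite. Locally uniformly in $p\in\R$, and for each $j\ge0$,
\begin{align*}
(1+|\ln\det QP^{-1}|)^j\,w_p&\le C\det(I+P)^{-2\kappa},\\
|\ln\det P|\,w_p&\le C\det(I+P)^{1/2-2\kappa}.
\end{align*}
The integrals of the right-hand sides over the positive definite pairs in $\mathcal S(F)$ are bounded uniformly in $F$.
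Moreover $\Zk_k(p)>0$.
\end{lemma}

The proof is in Appendix \ref{appBound}. It follows that $\rho_k$ is bounded, that $\Zk_k$ is smooth in $p$, and that
\begin{equation}\label{logder}
\partial_p\ln\Zk_k=\int\ln\det(QP^{-1})\,\dd\bar\nu_k .
\end{equation}

\subsection{Invariance}

Define maps of $\mathcal X$ by
\begin{align*}
\iota(\Psi,\Phi,P,Q)&=(\Phi,\;\Psi T,\;Q,\;T^*PT),\\
\sigma_A(\Psi,\Phi,P,Q)&=(\Psi,\;\Phi+A\Psi,\;P,\;Q+\Psi^*A\Psi).
\end{align*}
They preserve $\mathcal X$ because $h\circ\iota=h^*T$ and $h\circ\sigma_A=h$, and they commute with changes of frame. The composite
$\tau_A=\sigma_A\circ\iota$ replaces $F$ by $\B_t(A)F$. For $P,Q>0$ and $A\ge0$, put
\begin{equation}\label{output}
\xi'=\tau_A\xi,\qquad A'=A+\Psi P^{-1}\Psi^*-\Phi'Q'^{-1}\Phi'^* .
\end{equation}

\begin{proposition}\label{propBurke}
The map $(\xi,A)\mapsto(\xi',A')$ preserves $\bar\nu_k\otimes\gamma_{p,\Sigma}$.
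\end{proposition}

\begin{proof}
The map $\iota$ multiplies $\mathfrak m$ by $|\det T|$ to the power $\beta d+2\kappa_{rk}-\beta rk=2\kappa$, and
$w_{-p}\circ\iota=|\det T|^{-2p-2\kappa}w_p$. Hence it carries $w_p\mathfrak m$ to $|\det T|^{2p}w_{-p}\mathfrak m$.
The map $\sigma_A$ preserves $\mathfrak m$. Also, $A'$ is the matrix $\hat A$ of Lemma \ref{lemKey}, formed from $\Psi',\Phi',Q'$.
So, for Borel functions $f,\varphi\ge0$,
$$
\Ex\int f(\xi')\varphi(A')\,w_p\,\dd\mathfrak m
=|\det T|^{2p}\int f(\xi)\,g_p(\Psi,P)\,\Ex\bigl[\varphi(\hat A)g_{-p}(\Phi_A,Q_A)\bigr]\,\dd\mathfrak m .
$$
On $\mathcal X$ we have $W=PT$, and Lemma \ref{lemKey} turns this into
\begin{equation}\label{upstairs}
\Ex\int f(\xi')\varphi(A')\,w_p\,\dd\mathfrak m=\Ex\,\varphi(A)\int f\,w_p\,\dd\mathfrak m .
\end{equation}

Choose a function $\chi\ge0$ of $F^*F$ such that $\int\chi(\xi g)\,\dd g=1$ for all $\xi$. For each $A$, the function
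$\chi\circ\tau_A$ has the same integral over every orbit. Apply (\ref{upstairs}) to $f=\chi f_0$, where $f_0$ does not depend
on the frame. Since $A'$ does not depend on the frame either, (\ref{factor}) gives the result.
\end{proof}

The marginal of $\bar\nu_k$ on $\mathcal G_k$ is thus $\mu$-invariant. With Proposition \ref{propUnique}, this proves
Theorem \ref{thmPlanes}.

When $r=1$, another choice of frame is useful. For almost every $L$, $\Psi$ has rank $k$, and we may take $\Psi^*\Psi=I$.
Complete $\Psi$ to a unitary matrix $(\Psi,\Psi^\perp)$ and write $\Phi=\Psi(Q+tP)+\Psi^\perp\eta$. Solving $h=0$ for
$\Psi^*\Phi$ and using the polar decomposition of $\Psi$, we obtain, in place of (\ref{factor}),
\begin{equation}\label{slice}
\Zk_k=C\int w_p\;\dd\Psi\,\dd\eta\,\dd P\,\dd Q .
\end{equation}
Here $\dd\Psi$ is the uniform measure on $\{\Psi^*\Psi=I\}$, $\eta$ runs over $\F^{(d-k)\times k}$, and $C$ does not depend on $p$.

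\section{The invariant measure on flags}\label{secFlags}

Proposition \ref{propBurke} produces a fresh Wishart matrix $A'$, independent of $\xi'$, which can be used to drive a second
triple. This device comes from Burke's theorem for queues in series \cite{OY}; Corwin, Gu and Sorensen \cite{CGS} use it to build jointly
invariant measures for periodic polymers. The function $\Theta_\xi$, a variant of the Blaschke--Potapov factor of
interpolation theory, links the successive triples.

\begin{lemma}\label{lemLax}
With the notation \eqref{output}, $\;\Theta_{\xi'}(z)\,\B_z(A')=\B_z(A)\,\Theta_\xi(z)$.
\end{lemma}

\begin{proof}
We have $\Phi^*\Psi=Q+T^*P$, $\;\Phi^*\Phi'=Q'+QT$ and $\Phi'^*=T^*\Psi^*+\Phi^*A$. Multiplying the definition of $A'$ by
$\Phi^*$ therefore gives
$$
\Phi^*A'=Q\bigl(P^{-1}\Psi^*-TQ'^{-1}\Phi'^*\bigr).
$$
Since $N_{\xi'}=(TQ'^{-1}\Phi'^*,\,Q^{-1}\Phi^*)$, this yields the first of the identities
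\begin{align*}
N_{\xi'}\B_z(A')&=N_\xi+(z-T)\,(Q^{-1}\Phi^*,\,0),\\
\B_z(A)\binom\Psi\Phi&=\binom{\Psi'}{\Phi'}+\binom0\Psi(z-T).
\end{align*}
The second is immediate. Inserting them in (\ref{Theta}), we find that each side of the lemma equals
$$
\binom{\Psi'}{\Phi'}(z-T)^{-1}N_\xi+
\begin{pmatrix}\Phi Q^{-1}\Phi^*&I\\ zI+\Phi'Q^{-1}\Phi^*&A+\Psi P^{-1}\Psi^*\end{pmatrix}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lemRank}
\emph{(a)} In the linear case, $\Theta_\xi(z)$ is invertible for $z\ne t,\bar t$, and $\Theta_\xi(\bar t)$ has rank $2d-k$.

\emph{(b)} Almost surely, $R_k$ has rank $k$ and its range is admissible. For $i\le k$, its kernel meets almost every
plane of $\mathcal G_i$ trivially.
\end{lemma}

\begin{proof}
(a) Let $\Lambda$ be the first term of (\ref{Theta}). From (\ref{constraint}),
$$
\Lambda^{-1}F=\binom{\Psi}{-\bar t\,\Phi Q^{-1}P},\qquad N_\xi\Lambda^{-1}F=(t-\bar t)I_k .
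$$
The kernels of $I+XY$ and $I+YX$ have the same dimension. So the kernel of $\Theta_\xi(z)$ has the same dimension as that of
$(z-\bar t)(z-t)^{-1}I_k$.

(b) For $k>d$ this follows from (a). For $k\le d$, we have $R_k=r^{-1}FE^*N_\xi$ and $E^*T=tE^*$. Hence
$$
E^*P^{-1}\Psi^*\,\Phi=E^*P^{-1}(Q+tP).
$$
The matrix $Q+tP$ is invertible unless $t<0$. In that case it equals $\psi^*\phi$, which is invertible almost surely.
So $E^*P^{-1}\Psi^*$ has rank $k$. This means that $R_k$ has the range spanned by $F$, and that it already has rank $k$
on the admissible plane $\{0\}\times\K^d$. Therefore some plane of $\mathcal G_i$ meets the kernel trivially. Since $\mathcal G_i$ is
a connected analytic manifold, almost every plane does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFlags}]
Let $\xi_k$ be the triple that defines $R_k$. Fix $j\le\ell$, and let $A^{(j)}=A$ be an independent Wishart matrix.
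For $k=j,j-1,\ldots,1$ in turn, let $(\xi_k',A^{(k-1)})$ be the image of $(\xi_k,A^{(k)})$ under (\ref{output}).
By Proposition \ref{propBurke} and induction, $(\xi_j',\ldots,\xi_1')$ has the same law as $(\xi_j,\ldots,\xi_1)$.
Taking the residue or the value at $z=t$ in Lemma \ref{lemLax}, we obtain
$$
\B_t(A)\,R_j\cdots R_i=R_j'\cdots R_i'\;\B_t(A^{(i-1)}),\qquad i\le j .
$$
Hence the joint law of the ranges of the products $R_j\cdots R_i$, $i\le j$, is $\mu$-invariant.

It remains to check their dimensions. The invariant measure on $\mathcal G_i$ is absolutely continuous. For $i\le d$, this is
Theorem \ref{thmPlanes}. For $i>d$, it follows because, by (\ref{symplectic}), the $J$-orthogonal complement intertwines the
actions of $\B_t(A)$ and $\B_{\bar t}(A)$. Suppose that $R_j\cdots R_i$ has rank $i$ almost surely, as is the case for $j=i$.
Its range is admissible and has an invariant law, so that law is absolutely continuous. The range is also independent of $R_{j+1}$.
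By Lemma \ref{lemRank}(b), $R_{j+1}\cdots R_i$ has rank $i$ almost surely. Induction up to $j=\ell$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propJoint}]
By Lemma \ref{lemRank}(a), the given matrices span $d$-planes. Drive $\xi_1,\ldots,\xi_m$ in turn, as in the last proof. Lemma \ref{lemLax} shows
that the joint law of the planes is invariant under the simultaneous action of $\B_{t_1}(A),\ldots,\B_{t_m}(A)$.
Apply this action $n$ times and let $n\to\infty$. By Proposition \ref{propUnique}, the $j$th plane converges in probability to
the one spanned by $\binom I{X(t_j)}$.
\end{proof}

\section{Calculation of the Lyapunov exponents}\label{secLyap}

\begin{proof}[Proof of Theorem \ref{thmLyap}]
Let $\xi_0$ have the law $\bar\nu_k$ and an orthonormal frame $F_0$, and put $\xi_n=\tau_{A_n}\xi_{n-1}$. Then
$F_n=g_nF_0$ with $g_n=\B_t(A_n)\cdots\B_t(A_1)$.

For even $n$, $g_n$ is a scalar multiple of an element of $G$. Its Cartan decomposition is a scalar times $u_1\delta u_2$, where
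$u_1,u_2\in G\cap\mathrm U(2d)$ and $\delta$ is a positive diagonal matrix whose first $d$ entries are its largest ones, in
decreasing order. If $\Delta$ denotes the top $k\times k$ minor of a frame, then
$$
|\Delta(u_2F_0)|\,\|\wedge^kg_n\|\le(\det F_n^*F_n)^{1/2}\le\|\wedge^kg_n\| .
$$
On orthonormal frames, $|\Delta|^2$ defines a nonzero real-analytic function on $\mathcal G_k$, so its logarithm is integrable.
Since $\rho_k$ is bounded and $u_2$ is independent of $F_0$, the expectation of $\ln|\Delta(u_2F_0)|$ is bounded uniformly in $n$. Thus
\begin{equation}\label{volume}
\lambda_1+\cdots+\lambda_k=\lim_{n\to\infty,\;n\text{ even}}\frac1{2n}\,\Ex\ln\det F_n^*F_n .
\end{equation}

The functions $\ln\det QP^{-1}$ and $\ln\det P-r\ln\det F^*F$ do not depend on the frame, and they are
$\bar\nu_k$-integrable by Lemma \ref{lemBound}. By Proposition \ref{propBurke}, their expectations at $\xi_n$ do not depend on $n$.
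Since $P_{n+1}=Q_n$, Equation (\ref{logder}) gives
$$
r\,\Ex\ln\det F_n^*F_n=\Ex\ln\det P_n-\Ex\ln\det P_0=n\,\partial_p\ln\Zk_k .
$$
With (\ref{volume}), this proves the first formula.

By (\ref{symplectic}), the inverse transpose of $\B_t(\bar A)$ is conjugate, by $J$, to $-t^{-1}\B_t(A)$. The matrix $\bar A$ has the law
$\gamma_{p,\bar\Sigma}$, and $\bar\Sigma$ is unitarily conjugate to $\Sigma$. So $\B_t(\bar A)$ and $\B_t(A)$ have the same exponents, and
the second formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBessel}]
For $r=1$, parts (a) and (b) follow from Theorem \ref{thmLyap} and Equations (\ref{ZI}), (\ref{macdonald}) and (\ref{minors}) of
Appendix \ref{appBessel}. Part (c) follows from Theorem \ref{thmLyap}, (\ref{ZI}), (\ref{macdonald}) and Proposition \ref{propFlux}.

There remains part (a) for $r=2$, in which case $0<|\alpha|<\pi/2$. Let $Z$ have the law of Theorem \ref{thmCF}, and put
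$Z'=(Z+\omega A)^{-1}$. The functions $\ln|\det Z|$ and $\ln\det(I+Z^*Z)$ are combinations of logarithms of minors of an orthonormal frame, so they are
integrable as in the last proof. Since $\mathcal A\binom ZI=\binom{Z'}IZ'^{-1}$, Equation (\ref{volume}) gives
$\lambda_1+\cdots+\lambda_d=-\Ex\ln|\det Z|$. By (\ref{inversion}),
$$
\ln\det U'-\ln\det U=2\ln|\det Z'|+\ln\det VU^{-1}.
$$
The left-hand side is an integrable difference of two identically distributed variables, so it has mean zero.
The last term has mean $\partial_p\ln|\mathcal K_p(\omega)|^2$, by Theorem \ref{thmCF}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lemBound}}\label{appBound}

Use the Frobenius norm, and put $y=1+\|\Psi P^{-1/2}\|^2+\|\Phi Q^{-1/2}\|^2$. With
$$
\hat\Psi=\Psi P^{-1/2},\quad\hat\Phi=\Phi P^{-1/2},\quad\hat Q=P^{-1/2}QP^{-1/2},\quad\hat T=P^{1/2}TP^{-1/2},
$$
Equation (\ref{constraint}) reads $\hat\Psi^*\hat\Phi=\hat Q+\hat T$. Since $\|\hat\Psi\|^2\le y$ and
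$\|\hat\Phi\|^2\le y\tr\hat Q$, taking traces gives $\tr\hat Q\le y(\tr\hat Q)^{1/2}+|\tr T|$. Hence
$$
\tr\hat Q\le Cy^2,\qquad\|\hat\Phi\|\le Cy^{3/2},\qquad\|\hat T\|\le Cy^2 .
$$
So far we have not used orthonormality. The first bound therefore applies also to $\iota\xi$, which has the same value of $y$. Thus
$Q\le Cy^2P$ and $T^*PT\le Cy^2Q$, and so
$$
|\ln\det QP^{-1}|\le C(1+\ln y).
$$

Put $\mathsf F=\binom\Psi\Phi$. Since $F$ is orthonormal, $|v|\le C(|\mathsf Fv|+|\mathsf FTv|)$ for $v\in\F^{rk}$. This is clear for $r=1$. For $r=2$,
the two vectors are $\Real(Fc)$ and $\Real(tFc)$ for a complex vector $c$ with $|c|=|v|$, and $t$ is not real. Consequently
$$
\|P^{-1/2}\|\le C\bigl(\|\mathsf FP^{-1/2}\|+\|\mathsf FP^{-1/2}\hat T\|\bigr)\le Cy^{7/2},
$$
and hence $I+P\le Cy^7P$. Now
$$
w_p\le(\det QP^{-1})^{p-\kappa}(\det P)^{-2\kappa}\,\e^{-(y-1)/\|\Sigma\|},
$$
and the exponential absorbs all powers of $y$. This gives both inequalities of the lemma.

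If $t$ is not real, then $\Imag\tr\psi^*\phi=\Imag t\,\tr P$, so the domain of integration is bounded uniformly in $F$.
If $t$ is real, we use the matrix beta integral \cite[Chapter VII]{FK}:
\begin{equation}\label{betaInt}
\int_{\Omega_k}\det(I+P)^{-b}\,\dd P<\infty\qquad\text{for }b>2\kappa_k-1 .
\end{equation}

Finally, $\Zk_k>0$ provided that the open subset $\{P,Q>0\}$ of $\mathcal X$ is not empty. Start from $\psi=0$, $P=Q=0$ and any $\phi$ of rank $k$,
and apply $\tau_I$ four times. With $S=\Phi^*\Phi$, the result has
$$
P=T^*ST+(I+T)^*S(I+T),\qquad Q=T^*ST+(I+2T)^*S(I+2T).
$$
Both are positive definite, because $\Phi v=\Phi Tv=0$ forces $v=0$.\qed

\section{Products of Bessel functions of matrix argument}\label{appBessel}

In this appendix, either $k=d$, or $\Sigma=sI$ and $\av{X}=s^{-1}\tr X$ for matrices of any order. Define
$$
\mathcal I_k(p,c)=\iint_{\Omega_k^2}\frac{(\det Q)^{p-\kappa_k}}{(\det P)^{p+\kappa}}\,
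\e^{-\av{Q+PQ^{-1}P+2cP+P^{-1}}}\,\dd P\,\dd Q .
$$
Let $r=1$ and $t=\e^{-2\ii\alpha}$. In (\ref{slice}), the integral over $\eta$ is Gaussian and gives $C(\det Q)^b$, where
$b=\beta(d-k)/2=\kappa-\kappa_k$. When $k=d$, we may take $\Psi=I$. Hence
\begin{equation}\label{ZI}
\Zk_k(p)=C\,\mathcal I_k(p,\cos2\alpha),
\end{equation}
with $C$ independent of $p$. In particular, $\mathcal I_k(p,-1)$ is finite for all real $p$. So $\mathcal I_k(p,c)$ is holomorphic for $\Real c>-1$ and continuous
up to the boundary.

For real $\zeta$, make the following substitution, of the Matsumoto--Yor type:
$$
\e^\zeta x^{-1}=Q+\e^{2\zeta}P,\qquad\e^\zeta x+\e^{-\zeta}y=P^{-1}.
$$
It is a bijection of $\Omega_k^2$, and $y=xQP^{-1}$. Passing from $(Q,P)$ to $(x^{-1},P)$ and then to $(x^{-1},y)$ shows that it preserves
the product of the invariant measures $\dd^\times x=(\det x)^{-\kappa_k}\dd x$. Since
$\e^{-\zeta}y^{-1}=\e^{-2\zeta}P+PQ^{-1}P$, we obtain
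\begin{multline}\label{twoBessel}
\mathcal I_k(p,\cosh2\zeta)=\iint_{\Omega_k^2}\det(\e^\zeta x+\e^{-\zeta}y)^b\Bigl(\frac{\det y}{\det x}\Bigr)^p\\
\times\exp\bigl\{-\e^\zeta\av{x+x^{-1}}-\e^{-\zeta}\av{y+y^{-1}}\bigr\}\,\dd^\times x\,\dd^\times y .
\end{multline}
Suppose that $b$ is an integer. Then both sides are holomorphic in a connected neighbourhood of the segment
$\{\zeta=\ii\alpha:|\alpha|<\pi/2\}$, so the identity holds on that segment. For $k=d$, using $\mathcal K_{-p}=\mathcal K_p$, we get
\begin{equation}\label{macdonald}
\mathcal I_d(\pm p,\cos2\alpha)=|\mathcal K_p(\e^{\ii\alpha})|^2 .
\end{equation}
This extends by continuity to $|\alpha|=\pi/2$. For $d=1$, it is a case of Macdonald's formula, which is used in \cite{MTW} for the same purpose.

Now let $\F=\C$ and $\Sigma=sI$, so that $b=d-k$. We use the formula of Gross and Richards \cite{GRi} for the function ${}_1F_0$ of two
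matrix arguments. For diagonal $x$ and $y$, it reads
$$
\int_{\mathrm U(k)}\det(x+uyu^*)^{d-k}\,\dd u=C\,\frac{\det[(x_i+y_j)^{d-1}]}{\prod_{i<j}(x_i-x_j)(y_i-y_j)},
$$
where $C\ne0$ depends only on $d$ and $k$. Apply it to $\omega x$ and $\bar\omega y$; the denominator is unchanged. In eigenvalue
coordinates, (\ref{twoBessel}) becomes a constant times the integral over $\R_+^{2k}$ of
$$
\det[x_i^{-a-1}]\,\det[(\omega x_i+\bar\omega y_j)^{d-1}]\,\det[y_j^{-a'-1}]
\prod_i x_i^{-p}y_i^{p}\,\e^{-\frac\omega s(x_i+\frac1{x_i})-\frac{\bar\omega}s(y_i+\frac1{y_i})},
$$
where $0\le a,a'<k$. Two applications of Andr\'eief's identity reduce this to a determinant of double integrals. By the binomial
theorem and the formula $\int_0^\infty x^{q-1}\e^{-z(x+1/x)}\dd x=2K_q(2z)$, its entries are $4M_{aa'}$. Thus
\begin{equation}\label{minors}
\mathcal I_k(p,\cos2\alpha)=C\,D_k,
\end{equation}
where $C$ depends only on $d$ and $k$. By continuity, this holds also for $|\alpha|=\pi/2$.

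\section{The smallest positive exponent}\label{appFlux}

\begin{proposition}\label{propFlux}
Let $\Zk_{d-1}$ be the constant belonging to $t=-1$. There is a $C>0$, independent of $p$, such that
$$
\frac\partial{\partial\alpha}|\mathcal K_p(\e^{\ii\alpha})|^2\,\Big|_{\alpha=\pi/2-}=C\,\Zk_{d-1}(p).
$$
\end{proposition}

\begin{proof}
Put $\epsilon=\cos\alpha$. By (\ref{macdonald}), the derivative is the limit as $\epsilon\to0+$ of
\begin{equation}\label{quotient}
\frac1\epsilon\int\bigl(1-\e^{-4\epsilon^2\av P}\bigr)\,w_p\,\dd X\,\dd P,
\end{equation}
where $w_p$ is evaluated at $\Psi=I$, $\Phi=X\in H_d$ and $Q=P+X$. For an arbitrary frame, Lemma \ref{lemBound} takes the form
\begin{equation}\label{covariant}
w_p\le C\det(F^*F+P)^{-2\kappa}.
\end{equation}
Also $\int(\tr P)^{1/2}\det(I+P)^{-2\kappa}\dd P<\infty$, by (\ref{betaInt}). Since
$\epsilon^{-1}(1-\e^{-4\epsilon^2\av P})$ is at most $2\av P^{1/2}$ and tends to zero, the set where $X$ has operator norm less than one does not contribute to the limit.

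On the remaining set, let $1/\zeta$ be the eigenvalue of $X$ of largest modulus, so that $|\zeta|\le1$. Write
$X=u\diag(X_0,1/\zeta)u^*$, where $X_0\in H_{d-1}$ and $u=(\Psi_0,e)$ is unitary. Then
$$
\dd X=C\,|\det(\zeta^{-1}-X_0)|^\beta\,\zeta^{-2}\,\dd\zeta\,\dd X_0\,\dd u .
$$
Change to the frame $\Psi=u\diag(I,\zeta)$, $\Phi=u\diag(X_0,1)$, and mark the new quantities with a tilde. We have
$\dd P=|\zeta|^{-2\kappa}\dd\tilde P$ and $w_p=|\zeta|^{4\kappa}\tilde w_p$. The powers of $\zeta$ cancel, and
$$
w_p\,\dd X\,\dd P=C\,\tilde w_p\det(I-\zeta X_0)^\beta\,\dd\zeta\,\dd X_0\,\dd u\,\dd\tilde P
$$
on the set where $\zeta X_0$ has operator norm less than one.

Substitute $\zeta=\epsilon v$, and put $S=\diag(I+X_0^2,1)$. On that set, $\av P\le C\zeta^{-2}\tr S^{-1}\tilde P$. By (\ref{covariant}), the integrand of
(\ref{quotient}) is then dominated by
$$
C\min\bigl(1,v^{-2}\tr S^{-1}\tilde P\bigr)\det(S+\tilde P)^{-2\kappa}.
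$$
The integral of this over $v$ and $\tilde P$ is $C\det(I+X_0^2)^{-\kappa}$, which is integrable over $H_{d-1}$. So we may pass to the limit under the integral sign.
We have $\epsilon^2\av P\to v^{-2}\av{ee^*}\tilde P_{dd}$, and $\int_\R(1-\e^{-a/v^2})\dd v=2\sqrt{\pi a}$. The limit of (\ref{quotient}) is therefore
$$
C\int\bigl(\av{ee^*}\tilde P_{dd}\bigr)^{1/2}\,\tilde w_p\big|_{\zeta=0}\,\dd\tilde P\,\dd X_0\,\dd u .
$$

At $\zeta=0$, we have $\tilde Q=\tilde P+\diag(X_0,0)$. Write
$$
\tilde P=\begin{pmatrix}P_0+x\,\eta^*\eta&-x\,\eta^*\\-x\,\eta&x\end{pmatrix},\qquad
\dd\tilde P=x^{2\kappa-2}\,\dd x\,\dd\eta\,\dd P_0,
$$
and put $Q_0=P_0+X_0$ and $\Phi_0=\Psi_0X_0+e\eta$. Block inversion gives
$$
\Psi\tilde P^{-1}\Psi^*=\Psi_0P_0^{-1}\Psi_0^*,\qquad\Phi\tilde Q^{-1}\Phi^*=\Phi_0Q_0^{-1}\Phi_0^*+ee^*/x .
$$
Hence $\tilde w_p=x^{-2\kappa}\e^{-\av{ee^*}/x}\,w_p(\Psi_0,\Phi_0,P_0,Q_0)$. The integral over $x$ is
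$$
\int_0^\infty(\av{ee^*}x)^{1/2}\,\e^{-\av{ee^*}/x}\,x^{-2}\,\dd x=\sqrt\pi,
$$
whatever the value of $e$. What remains is the integral (\ref{slice}) with $k=d-1$, or a constant if $d=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random Walks on Reductive Groups}, Springer, 2016.

\bibitem{Be} E. Bernadac, Random continued fractions and inverse Gaussian distribution on a symmetric cone,
\emph{J. Theoret. Probab.} \textbf{8} (1995), 221--259.

\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators},
Birkh\"auser, 1985.

\bibitem{CGS} I. Corwin, Y. Gu and E. Sorensen, Periodic Pitman transforms and jointly invariant measures, arXiv:2409.03613.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{Fo} P. J. Forrester, Lyapunov exponents for products of complex Gaussian random matrices,
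\emph{J. Stat. Phys.} \textbf{151} (2013), 796--808.

\bibitem{FL} Y. V. Fyodorov and P. Le Doussal, Exact spectral integrability of a finite-channel random Schr\"odinger operator:
from fermionization of the Dyson--Riccati gas to Kontsevich integral, arXiv:2610.27154.

\bibitem{GM} I. Ya. Goldsheid and G. A. Margulis, Lyapunov indices of a product of random matrices,
\emph{Russian Math. Surveys} \textbf{44}:5 (1989), 11--71.

\bibitem{Gr} A. Grabsch, Exact Lyapunov spectrum and localization length of the multichannel disordered Schr\"odinger equation,
arXiv:2611.34455.

\bibitem{GT} A. Grabsch and C. Texier, Topological phase transitions in the 1D multichannel Dirac equation with random mass and a
random matrix model, \emph{EPL} \textbf{116} (2016), 17004.

\bibitem{GRi} K. I. Gross and D. St. P. Richards, Total positivity, spherical series, and hypergeometric functions of matrix argument,
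\emph{J. Approx. Theory} \textbf{59} (1989), 224--246.

\bibitem{GR} Y. Guivarc'h and A. Raugi, Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{69} (1985), 187--242.

\bibitem{LPW} G. Letac, M. Piccioni and J. Weso{\l}owski, GIG random matrices and a Yang--Baxter extension of the Matsumoto--Yor property,
arXiv:2602.12713.

\bibitem{LS} G. Letac and V. Seshadri, A characterization of the generalized inverse Gaussian distribution by continued fractions,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{62} (1983), 485--489.

\bibitem{LW} G. Letac and J. Weso{\l}owski, An independence property for the product of GIG and gamma laws,
\emph{Ann. Probab.} \textbf{28} (2000), 1371--1383.

\bibitem{MTW} J. Marklof, Y. Tourigny and L. Wo{\l}owski, Explicit invariant measures for products of random matrices,
\emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 3391--3427.

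\bibitem{MY} H. Matsumoto and M. Yor, An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals, II,
\emph{Nagoya Math. J.} \textbf{162} (2001), 65--86.

\bibitem{Ne} C. M. Newman, The distribution of Lyapunov exponents: exact results for random matrices,
\emph{Comm. Math. Phys.} \textbf{103} (1986), 121--126.

\bibitem{OY} N. O'Connell and M. Yor, Brownian analogues of Burke's theorem,
\emph{Stochastic Process. Appl.} \textbf{96} (2001), 285--304.

\end{thebibliography}

\end{document}
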